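\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amssymb}
\usepackage[letterpaper,hmargin=1.16in,top=1.00in,bottom=1.03in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\II}{\mathrm{II}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fk}{\mathfrak k}
\numberwithin{equation}{section}
\title[Sharp genus bounds for pseudoholomorphic curves]{The sharp dependence of pseudoholomorphic genus bounds on the almost complex structure}
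\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Zhang bounded the genus and total curvature of a closed simple $J$-holomorphic curve by a multiple of the square of its area. The coefficient given by that proof has order $\|J\|_{C^1}^4$. We show that in a $C^0$ neighborhood of any almost complex structure the optimal order is $\tau^2$, where $\tau$ is the supremum norm of the exterior derivative of $J$. We also determine the best dimension-independent constant. On $\CP^n$, for $J$ sufficiently $C^0$-close to the standard structure, curves of degree $d\ge2$ have genus at most $(1+\delta)(1+\tau^2/4)\binom d2-(d-1)$, uniformly in $d$ and $\tau$. This is sharp in every degree for $\tau^2/4=0,1,\dots,n-2$. For compatible structures that are merely bounded, the exponent four in the bound for genus plus self-intersections cannot be lowered.
\end{abstract}
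\maketitle

\section{Introduction}
Doan and Walpuski~\cite{DW} asked for analogues of Castelnuovo's bound in almost complex geometry. They observed that above real dimension four no bound can hold for all almost complex structures at once. Zhang~\cite[Theorem~1.1]{Z1} proved that for each fixed structure the genus and total curvature of a simple curve grow at most quadratically with its area. The exponent is optimal, so the remaining quantitative question concerns the coefficient, which must be unbounded as the structure varies. We determine its growth, including the leading constant.

Fix a smooth compact almost Hermitian manifold $(X,J_0,g)$ of real dimension $2n\ge4$. Let $\hbar\in(0,\infty]$ be the infimum of the areas of its nonconstant closed $J_0$-holomorphic curves. For another smooth almost complex structure $J$ put
\[
 \tau=\tau(J)=\sup_{|\xi|=|\xi'|=1}\bigl|(\nabla^g_\xi J)\xi'-(\nabla^g_{\xi'}J)\xi\bigr| .
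\]
This is the norm of the exterior derivative of the $TX$-valued one-form $J$, and $\tau\le2\|\nabla^gJ\|_{C^0}$. We do not assume that $J$ is orthogonal or tame.

Let $u:(C,j)\to(X,J)$ be a closed connected simple curve. Its area form $dA$, area $E$ and second fundamental form $\II$ are computed with $g$. Let $b_p$ be the vanishing order of $du$ at $p$, let $C_\reg=\{du\neq0\}$, and set
\[
 B(u)=\sum_pb_p,\qquad m_x=\sum_{u(p)=x}(b_p+1),\qquad N(u)=\sum_{x\in X}\binom{m_x}2 .
\]
The number $N(u)$ dominates the weighted count of self-intersections in \cite{Z1}.

\begin{theorem}\label{thm:main}
For every $\delta>0$ there are $\epsilon,K>0$, depending only on $(X,J_0,g,\delta)$, with the following property. If $\|J-J_0\|_{C^0}\le\epsilon$, then every closed connected simple $J$-holomorphic curve satisfies
\begin{align}
 8\pi\bigl(g(C)+N(u)\bigr)+\tau^2E&\le\bigl(K+(\hbar^{-1}+\delta)\tau^2\bigr)E^2,\label{eq:genus}\\
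 \int_{C_\reg}|\II|^2\,dA+4\pi B(u)+8\pi N(u)&\le\bigl(K+(\hbar^{-1}+\delta)\tau^2\bigr)E^2.\label{eq:curv}
\end{align}
\end{theorem}

There is no restriction on the size of $\tau$. The case $J=J_0$ recovers the quadratic bounds of \cite[Theorem~1.1]{Z1}. On projective space we also identify the term independent of $\tau$.

\begin{theorem}\label{thm:proj}
Give $\CP^n$ its standard structure $J_0$ and the Fubini--Study metric in which lines have area $\pi$. For every $\delta>0$ there is $\epsilon>0$ such that, if $\|J-J_0\|_{C^0}\le\epsilon$, every closed connected simple $J$-holomorphic curve of degree $d\ge2$ satisfies
\begin{equation}\label{eq:proj}
 g(C)+N(u)\le(1+\delta)\Bigl(1+\frac{\tau^2}4\Bigr)\binom d2-(d-1).
\end{equation}
\end{theorem}

\noindent\textit{Sharpness of the coefficients.}
For $\tau=\delta=0$ the right side of \eqref{eq:proj} is the genus of a smooth plane curve. For each integer $1\le k\le n-2$, Section~\ref{sec:examples} constructs structures $J\to J_0$ compatible with the Fubini--Study form $\FS$, with $\tau^2/4\to k$. Each of them has embedded curves of genus $(1+k)\binom d2-(d-1)$ in every degree $d$. For every $n\ge3$ the same construction gives genus at least a fixed positive multiple of $\tau^2E^2$, with $\tau$ and $E$ independently large. On tori it shows that $\hbar^{-1}$ in \eqref{eq:genus} cannot be multiplied by a dimension-independent factor less than one. We do not determine the best constant for fixed $n$ as $\tau\to\infty$, and our $\epsilon$ and $K$ are not effective.

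\begin{corollary}\label{cor:family}
Let $\mathcal J$ be a bounded equicontinuous family of smooth almost complex structures on $X$. There is $K$ such that every closed connected simple $J$-holomorphic curve with $J\in\mathcal J$ satisfies
\[
 g(C)+N(u)+B(u)+\int_{C_\reg}|\II|^2\,dA\le K\bigl(1+\tau(J)^2\bigr)E^2 .
\]
\end{corollary}

\begin{remark}[The hypotheses]
Equicontinuity is necessary, even for compatible structures. For every $\kappa<4$, Proposition~\ref{prop:solenoid} gives a bounded family of them and spheres of bounded area with $N(u)/\|J\|_{C^1}^\kappa\to\infty$. Also, $\tau$ cannot be replaced by a H\"older norm of $J$ together with the norm of its Nijenhuis tensor; see Section~\ref{sub:thin}.
\end{remark}

Following \cite{Z1}, we express the genus through the square of an angular form on $C\times C$. That argument makes the form nonnegative by adding a multiple of the area forms of size $\|J\|_{C^1}^2$, and this correction is then squared. We instead estimate the negative part where it occurs, at distances below $1/\tau$. This requires control of the number of sheets at that scale, although no monotonicity formula holds uniformly in $J$. Section~\ref{sec:density} supplies an integrated substitute. Section~\ref{sec:angular} constructs a displacement whose derivative involves only the exterior derivative of $J$, and proves the bound of order $\tau^2E^2$. To obtain the constant, we show that sheets accumulate only along closed $J_0$-curves, and we stretch the Hermitian metric along those curves. The stretching gains the final factor of two.

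Zhang's sequel~\cite{Z2} allows a general closed correction form in the almost K\"ahler case and refines the singularity term. That form must still dominate the square of the first-order error, and it still enters quadratically. Several of our tools are adapted from elsewhere. Section~\ref{sec:density} uses slicing and maximal functions as in the Lipschitz approximation of currents~\cite{DS}, and a covering iteration in the manner of Caffarelli and Peral~\cite{CP}. Integration of a coframe with bounded exterior derivative along segments appears in Heinonen and Sullivan~\cite{HS}. The proof of Theorem~\ref{thm:proj} is an integral version of the classical count of apparent double points.

\section{Density ratios of nearly complex surfaces}\label{sec:density}
Implicit constants depend only on $(X,J_0,g)$ and on any displayed subscripts. Hermitian products are conjugate-linear in the first entry, and $\omega_0=\im\langle\cdot,\cdot\rangle$. For a measure $\mu$ put $\Theta_\mu(x,r)=\mu(\overline B_r(x))/\pi r^2$. When $\mu=u_*dA$ we omit the subscript and write $\Theta^*(x)=\sup_{r>0}\Theta(x,r)$.

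\begin{lemma}\label{lem:flat}
Let $S_\nu$ be oriented surfaces properly immersed in $B_2\subset\C^n$, whose oriented tangent planes are within $o(1)$ of complex lines. Let $\mu_\nu$ be the area measure of $S_\nu$ divided by a number $\Lambda_\nu>0$. Suppose that the $\mu_\nu$ have bounded mass, $\mu_\nu\to\mu$, and $S_\nu/\Lambda_\nu\to T$ as currents. If $|x_0|\le1/2$ and $\lambda>\mu(B_1(x_0))/\pi$, then $x_0$ has a neighborhood $U$ such that
\[
 Z_\nu=\{x\in U:\Theta_{\mu_\nu}(x,r)\ge\lambda\text{ for some }r\le2/3\}
\]
satisfies $\mu_\nu(Z_\nu)\to0$.
\end{lemma}
\begin{proof}
The current $T$ is closed and positive, with mass measure $\mu$. Lelong's monotonicity \cite[III, \S5]{Dem} gives $\lambda'<\lambda$ and a ball $U$ about $x_0$, with $2U\subset B_{1/8}(x_0)$, such that $\Theta_\mu(x,r)\le\lambda'$ for $x\in2U$ and $r\le3/4$. For $x\in Z_\nu$ let $r\le 2/3$ be the largest radius with $\Theta_{\mu_\nu}(x,r)\ge\lambda$. Weak convergence forces $r\to0$ uniformly in $x$. Hence $\Theta_{\mu_\nu}(x,2r)\le\lambda$ for large $\nu$.

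Fix a smooth $0\le\phi\le1$ equal to one on $2U$ and supported in $B_{1/4}(x_0)$. For a unit vector $e$ put $\pi_e=\langle e,\cdot\rangle$. The currents $(\pi_e)_*(\phi S_\nu)/\Lambda_\nu$ have bounded mass and bounded boundary mass. They are therefore functions $h_{e,\nu}$ bounded in $BV(\C)$, and they converge in $L^1$ to $h_e=(\pi_e)_*(\phi T)\ge0$. Let $\Lambda_\nu n_{e,\nu}$ count the preimages in $S_\nu$ at which $\pi_e$ has negative Jacobian. This Jacobian is everywhere at least $-o(1)$. Thus
\[
 k_{e,\nu}=|h_{e,\nu}-h_e|+n_{e,\nu}
\]
tends to zero in $L^1$ for each $e$, with norm bounded independently of $e$.

For $x'\notin S_\nu$, count with signs the points of $S_\nu\cap\overline B_R(x')$ on the hyperplane $\pi_e=\pi_e(x')$. By Crofton's formula and Stokes' theorem, the mean of this count over $e$ is $(\pi R^2)^{-1}\int_{S_\nu\cap\overline B_R(x')}\omega_0$. Choose $0<\kappa<1/2$ with $\lambda(1+\kappa)^{-2}>\lambda'$ and take $R=(1+\kappa)r$. Let $F(e)$ be the count divided by $\Lambda_\nu$ and averaged over $x'\in B_{\kappa r}(x)$. The mean of $F$ is at least $\lambda(1+\kappa)^{-2}-o(1)$. The distribution of $\pi_e(x')$ has density $O((\kappa r)^{-2})$ on a disk of radius $\kappa r$. Consequently
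\[
 F(e)\lesssim\kappa^{-2}\lambda,\qquad F(e)\le F_0(e)+O\bigl(\mathcal Mk_{e,\nu}(\pi_ex)\bigr).
\]
Here $\mathcal M$ is the Hardy--Littlewood maximal operator and $F_0(e)\ge0$ is the average of $h_e(\pi_ex')$. The mean of $F_0$ is the average over $x'$ of $\pi^{-1}\int_{y\ne x'}\phi\,T\wedge\FS([y-x'])$. The Lelong--Jensen formula bounds this by $\lambda'$.

It follows that $\mathcal Mk_{e,\nu}(\pi_ex)>\kappa'$ for a set of $e$ of measure at least $2\kappa'$, where $\kappa'>0$ is independent of $x$ and of large $\nu$. On any sheet through $x$, the Jacobian of $\pi_e$ has a uniform positive lower bound outside a set of $e$ of measure $\kappa'$. Fubini's theorem and the area formula give
\[
 \mu_\nu(Z_\nu)\lesssim_{\kappa'}\int\!\int_{\{\mathcal Mk_{e,\nu}>\kappa'\}}(h_e+2k_{e,\nu})\;de .
\]
The right side tends to zero by the weak $L^1$ inequality and dominated convergence.
\end{proof}

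\begin{proposition}\label{prop:density}
There is $\epsilon_n>0$, depending only on $n$, such that closed immersed $J$-curves with $\|J-J_0\|_{C^0}\le\epsilon_n$ satisfy
\begin{equation}\label{eq:L2}
 \int_C(\Theta^*)^2\,dA\lesssim E^3 .
\end{equation}
For every $\delta>0$ there are $\epsilon,R_0>0$ such that, if $\|J-J_0\|_{C^0}\le\epsilon$ and $2r\le R\le R_0$, then
\begin{equation}\label{eq:almostmono}
 \int_C\bigl(\Theta(\cdot,r)-\Theta(\cdot,R)\bigr)_+\,dA\le\delta E^2 .
\end{equation}
\end{proposition}
\begin{proof}
We claim that for $\epsilon$ small in terms of $(n,\delta)$, for $R$ small in terms of $(X,J_0,g,\delta)$, and for $\Lambda\ge\Theta(z,2R)$,
\begin{equation}\label{eq:local}
 \area\Bigl\{x\in\overline B_{R/2}(z):\sup_{r\le R/2}\Theta(x,r)>\Theta(x,R)+\delta\Lambda\Bigr\}\le\delta\Lambda\pi R^2 .
\end{equation}
Otherwise there are counterexamples with $\epsilon\to0$ and with $R$ so small that $(J_0,g)$ tends to the Euclidean structure in normal coordinates rescaled by $R^{-1}$. Divide their area measures by $\Lambda$ and pass to a limit $\mu$. Near each $x_0\in\overline B_{1/2}$, the normalized density ratio at radius one is eventually at least $\mu(B_1(x_0))/\pi-\delta/3$. Lemma~\ref{lem:flat} with $\lambda=\mu(B_1(x_0))/\pi+\delta/3$, applied on a finite cover, gives a contradiction.

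Take $\delta=10^{-5}$ and $t\ge t_0$, where $t_0$ is a large fixed multiple of $E$. At each point with $\Theta^*>t$ choose the largest radius at which the density ratio is at least $t$. These radii are uniformly small. Select disjoint balls $\overline B_{r_i}(x_i)$ among them whose fivefold enlargements cover $\{\Theta^*>t\}$. On the enlarged ball, $\Theta(x,r)\le4\Theta(x_i,2r)\le4t$ for $r\ge5r_i$. On the original ball, $\Theta^*\ge t/4$. Apply \eqref{eq:local} with $R=10r_i$ and $\Lambda=t$, and sum over $i$:
\[
 \area\{\Theta^*>5t\}\le100\,\delta\,\area\{\Theta^*\ge t/4\}.
\]
The function $\Theta^*$ is bounded for each individual curve. Multiplying by $t$ and integrating gives $(\frac1{50}-800\delta)\int(\Theta^*)^2dA\le t_0^2E/2$, which is \eqref{eq:L2}.

For general $\delta$, cover $X$ by balls $B_{R/2}(z_i)$ whose fourfold enlargements have bounded overlap. Use \eqref{eq:local} with $\Lambda=\Theta(z_i,2R)$, which is at most $2\Theta^*$ on $B_{R/2}(z_i)$. The integrand in \eqref{eq:almostmono} is then at most $2\delta\Theta^*$ outside a set of area $O(\delta E)$. By \eqref{eq:L2} its integral is $O(\sqrt\delta E^2)$. Renaming $\delta$ finishes the proof.
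\end{proof}

Let $\varrho$ denote distance in $X$, and also its pullback to $C\times C$. Double integrals are taken with respect to $dA_p\,dA_q$. Since $\Theta^*\ge1$ on the curve, \eqref{eq:L2} gives $E\gtrsim1$. For small $R$ it also gives the first bound below, and the others follow by dyadic summation:
\begin{equation}\label{eq:kernels}
\begin{aligned}
 \iint_{\varrho\le R}1&\lesssim R^2E^2,&\iint_{\varrho\le R}\varrho^{-1}&\lesssim RE^2,\\
 \iint_{\varrho\ge R}\varrho^{-2}&\lesssim E^2\log(1/R),\qquad&\iint_{\varrho\ge R}\varrho^{-4}&\lesssim R^{-2}E^2.
\end{aligned}
\end{equation}

\section{The corrected displacement and its angular form}\label{sec:angular}
\subsection{Reduction to ordinary multiple points}
Call a curve \emph{ordinary} if it is immersed and any two points with the same image have distinct tangent lines. Then $N(u)$ is the number of unordered pairs of such points.

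\begin{lemma}\label{lem:ordinary}
If $u$ is a simple $J$-curve, there are pairs $(u',J')$ arbitrarily $C^\infty$-close to $(u,J)$ such that $u'$ is an ordinary $J'$-curve and $N(u')\ge N(u)$.
\end{lemma}
\begin{proof}
A simple curve has finitely many critical points and noninjective points \cite{MW}. Consider a small disk containing no such point except its center. Any nearby $J$-holomorphic disk can be joined to $u$ across an annulus. The annulus is embedded and disjoint from the rest of the curve, so a $C^\infty$-small change of $J$ near it makes the joined map holomorphic. It therefore suffices to perturb disks. We use a factorization as in \cite{IS}.

In coordinates centered at the image point, the equation is $\bar\partial u+Q(u)\overline{\partial u}=0$ with $Q(0)=0$. Let $\mathcal C$ be the Cauchy transform on the unit disk. For a polynomial $P$, the map $Pv$ solves the equation whenever
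\[
 \mathcal F_P(v)=v+\mathcal C\bigl(P^{-1}Q(Pv)\,\overline{\partial(Pv)}\bigr)
\]
is holomorphic. We can write $P^{-1}Q(Pv)=Q_1(Pv)v+(\bar P/P)Q_2(Pv)\bar v$ with $Q_1,Q_2$ smooth. Hence $\mathcal F_P-1$ is a contraction on a small ball in $W^{1,4}$, locally uniformly in $P$. It is continuous in $P\neq0$ by dominated convergence.

If $u$ vanishes to order $k$, then after shrinking and rescaling the disk, $v_0=u/z^k$ is nowhere zero and small in $W^{1,4}$. Solve $\mathcal F_P(v)=\mathcal F_{z^k}(v_0)$ for $P$ near $z^k$ with $k$ distinct roots. By elliptic regularity $Pv$ is $C^\infty_{\rm loc}$-close to $u$. Doing this at every critical point gives each original singular point $x$ exactly $m_x$ immersed preimages.

Next take $P=z$ and add a small constant $a\in\C^n$ to $\mathcal F_z(u/z)$. This gives a smooth family of disks $u_a$ with fixed center. The maps $a\mapsto du_a(0)1$ and $a\mapsto u_a(z)$, for $z\ne0$, are submersions. Since $n\ge2$, Sard's theorem lets us first remove all remaining critical points. We then use disks centered at all noninjective points. For generic parameters these have distinct tangent lines at their centers and are mutually transverse elsewhere. Neither step moves the images of the preimages constructed above.
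\end{proof}

The quantities $E$ and $\tau$ are continuous under these perturbations. In all genus estimates we may therefore assume that $u$ is ordinary.

\subsection{Integration of the coframe}
Fix a unitary connection $\nabla$ on $(TX,J_0,g)$, equal to $\nabla^g$ in the K\"ahler case. Fix a small radius $r_0>0$ and a smooth cutoff $0\le\zeta\le1$, equal to one on $[0,1/2]$ and zero on $[1,\infty)$. Suppose that $\|J-J_0\|_{C^0}\le\epsilon$ with $0<\epsilon\le\epsilon_n$, decreasing $\epsilon_n$ if necessary. Put
\[
 \Phi=\tfrac12(1-J_0J),\qquad L=1+\tau,\qquad r=r_0\sqrt\epsilon/L .
\]
Then $\Phi J=J_0\Phi$, $|\Phi-1|\le\epsilon$, and $|d^\nabla\Phi|\le\tau/2+O(1)$. The term $O(1)$ is absent in the K\"ahler case.

Let $\gamma:[0,1]\to X$ be the short geodesic from $x$ to $y$, and let $\mathcal P_t$ be $\nabla$-parallel transport from $\gamma(t)$ to $x$. For an endomorphism field $A$ set $s_A(x,y)=\int_0^1\mathcal P_tA\dot\gamma\,dt$. A variation of the endpoints gives a Jacobi field $Y$, and $\nabla_Y(A\dot\gamma)=\nabla_t(AY)+d^\nabla A(Y,\dot\gamma)$. Therefore, for bounded $A$ and $Y$,
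\begin{equation}\label{eq:variation}
 \nabla_Ys_A=\mathcal P_1AY(1)-AY(0)+\int_0^1\mathcal P_t\,d^\nabla A(Y,\dot\gamma)\,dt+O(\varrho^2).
\end{equation}
The last term comes from the curvature of $\nabla$. Our displacement is
\[
 s=s_{\rm Id}+\zeta(\varrho/r)\,s_{\Phi-{\rm Id}},\qquad |s|=\varrho\bigl(1+O(\epsilon+\varrho)\bigr).
\]

Give $C$ the $j$-conformal metric with area form $dA$. At $(p,q)\in C\times C$ identify each factor of the tangent space unitarily with $\C$. Put $x=u(p)$, $v=\Phi\,du_p(1)$ and $w=\mathcal P_1\Phi\,du_q(1)$. Both vectors lie in $T_xX$ and have length $1+O(\epsilon)$. Since $\Phi\,du$ is complex linear,
\[
 \nabla s(\xi_1,\xi_2)=\xi_2w-\xi_1v+e_1(\xi_1)+e_2(\xi_2),
\]
where the real-linear errors have operator norms
\begin{align}
 |e_l|&\lesssim L\varrho&&(\varrho\le r_0),\label{eq:e1}\\
 |e_l|&\lesssim\varrho+\epsilon&&(r\le\varrho\le r_0),\label{eq:e2}\\
 |e_l|&\le\bigl(\tau/4+c_0+O(\sqrt\epsilon L)\bigr)|s|&&(\varrho\le r).\label{eq:e3}
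\end{align}
Here $c_0$ is a constant that vanishes in the K\"ahler case. To obtain these bounds from \eqref{eq:variation}, note that moving one endpoint at unit speed gives $\int_0^1|Y|\,dt=\frac12+O(\varrho^2)$. Differentiating the cutoff and inserting $\Phi$ in the endpoint terms costs $O(\epsilon)$. This cost occurs only where $\varrho\ge r/2$, and there $\epsilon\lesssim\sqrt\epsilon L\varrho$.

\subsection{The square of the angular curvature}
For a nonvanishing section $\sigma$ of a Hermitian bundle with unitary connection, let $P$ be the projection onto $(\C\sigma)^\perp$ and put
\[
 \theta(\sigma)=\frac{\im\langle\sigma,\nabla\sigma\rangle}{2|\sigma|^2},\qquad b=\frac{P\nabla\sigma}{|\sigma|},\qquad \mathcal R=\frac{\im\langle\sigma,R^\nabla\sigma\rangle}{2|\sigma|^2}.
\]
Then $d\theta(\sigma)=b^*\omega_0+\mathcal R$; see \cite[Lemma~2.1]{Z1}, whose angular form is twice ours. Our bundles are pulled back from the first factor. Thus $\mathcal R$ is a bounded multiple of $dA_p$, and
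\begin{equation}\label{eq:square}
 (d\theta)^2=(b^*\omega_0)^2+2\mathcal R\wedge b^*\omega_0 .
\end{equation}
We identify top-degree forms with their densities. A subscript $l=1,2$ denotes restriction to a factor. Superscripts $\pm$ denote complex-linear and antilinear parts, and a linear map on $\C$ is identified with its value at $1$.

\begin{lemma}\label{lem:linear}
A real-linear map $b$ from $\C^2$ to a Hermitian space satisfies
\begin{equation}\label{eq:crude}
 (b^*\omega_0)^2\ge2|b_1^+\wedge b_2^+|^2-4|b_1^+|^2|b_2^-|^2-4|b_2^+|^2|b_1^-|^2 .
\end{equation}
Suppose that $b=a+c$ with $a$ complex linear. Let $c'$ be the component of $c$ Hermitian-orthogonal to the longer of $a_1,a_2$. Then
\begin{equation}\label{eq:fine}
 (b^*\omega_0)^2\ge-2\bigl(|a_1||c_2'|+|a_2||c_1'|\bigr)^2-O\bigl(|a||c|^3+|c|^4\bigr).
\end{equation}
\end{lemma}
\begin{proof}
The $(1,1)$ part of $b^*\omega_0$ is $\beta_+-\beta_-$, where $\beta_\pm=\pm(b^\pm)^*\omega_0\ge0$. The remaining part has nonnegative square and zero product with $(1,1)$-forms. Hence $(b^*\omega_0)^2\ge\beta_+^2-2\beta_+\wedge\beta_-$. The Cauchy--Schwarz inequality for the off-diagonal entries gives \eqref{eq:crude}.

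For \eqref{eq:fine} assume $|a_1|\ge|a_2|$. We may also assume that $|a_1|$ exceeds a large multiple of $|c|$, since otherwise the left side is $O(|c|^4)$. Choose $\xi=(z,1)$ with $a(\xi)\perp a_1$, so that $|z|\le|a_2|/|a_1|$. Put $y=|a(\xi)+c'^+(\xi)|$. Evaluate on the unimodular basis $(1,0),(i,0),\xi,i\xi$ and expand in the first two arguments:
\[
 \tfrac12(b^*\omega_0)^2=|a_1|^2\bigl(y^2-|c'^-(\xi)|^2\bigr)+O\bigl(|a_1||c|(y^2+|c|^2)\bigr).
\]
The terms in $y^2$ have nonnegative sum, and $|c'^-(\xi)|\le|c'_2|+|z||c'_1|$.
\end{proof}

Let $G$ be a smooth complex-linear automorphism of $(TX,J_0)$, acting on $s$ at the point $x$. For an ordinary curve and $R\le r_0$,
\begin{equation}\label{eq:stokes}
 \int_{C\times C}\Bigl(d\bigl(\zeta(\varrho/R)\,\theta(Gs)\bigr)\Bigr)^2=\pi^2\bigl(2-2g(C)-2N(u)\bigr),
\end{equation}
where the zero set of $s$ is omitted. This is the boundary calculation of \cite[\S3]{Z1}. Indeed, $Gs$ vanishes on the diagonal and at $2N(u)$ further points, with injective complex-linear normal derivative. Its angular form extends smoothly to the real blow-up of that set. Over the diagonal, $2\theta$ is a connection form on the unit circle bundle of $TC$, and the boundary term is $\pi^2\chi(C)$. Each isolated zero contributes the Hopf integral $-\int_{S^3}\theta\wedge d\theta=-\pi^2$.

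\begin{proposition}\label{prop:order}
For an ordinary curve and $0<h\le r_0/(2L)$,
\begin{equation}\label{eq:order}
 g(C)+N(u)\lesssim L^2E^2,\qquad\iint_{\varrho\le h}|v\wedge w|^2\lesssim h^4L^2E^2 .
\end{equation}
The wedge product is taken over $\C$.
\end{proposition}
\begin{proof}
Put $R=r_0/L$ and allow $h=0$ as well. Consider the section $\sigma=(s,h)$ of $TX\oplus\C$ and the form $\beta=d(\zeta(\varrho/R)\theta(\sigma))$. By \eqref{eq:e1}, $|\beta|\lesssim L^2$ where $\varrho\ge R/2$. Elsewhere $b=a+O(L)$, with $a_1=-Pv/|\sigma|$ and $a_2=Pw/|\sigma|$.

On almost every slice $\{p\}\times C$ or $C\times\{q\}$, the integral of $\beta$ is $0$ if $h>0$ and $-\pi$ if $h=0$. Where $\varrho\le R/2$, its density on a slice is at least $\frac12|a_l|^2-O(L^2)$. By \eqref{eq:kernels} it follows that $\iint_{\varrho\le R/2}|a|^2\lesssim E^2$. In the same region, \eqref{eq:square} and \eqref{eq:crude} give $\beta^2\ge|a_1\wedge a_2|^2-O(L^2|a|^2+L^4)$. Therefore
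\[
 \iint_{\varrho\le R/2}|a_1\wedge a_2|^2\le\int\beta^2+O(L^2E^2).
\]
For $h=0$, this and \eqref{eq:stokes} give the genus bound. For $h>0$ we have $\int\beta^2=0$. Moreover $|a_1\wedge a_2|=|\sigma\wedge v\wedge w|/|\sigma|^3\gtrsim h^{-2}|v\wedge w|$ where $\varrho\le h$.
\end{proof}

\section{Limits of normalized curves}\label{sec:limits}
Consider a sequence of ordinary $J_\nu$-curves with $\epsilon_\nu\to0$. We usually omit the index. Push $dA/E$ forward to the bundle $\mathbb P(TX)$ of $J_0$-complex lines by $p\mapsto\ell_p=\C v$. A subsequence converges to a probability measure $V$, with projection $\mu$ to $X$. Integration of two-forms against $V$ defines a closed current $T$, the limit of $u_*[C]/E$.

Let $\eta=g(J_0\cdot,\cdot)$. Complex lines maximize $\eta$ among unit simple two-vectors, so $\operatorname{div}_\ell Y=(\mathcal L_Y\eta)(\ell)$ for every vector field $Y$ and complex line $\ell$. Hence
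\begin{equation}\label{eq:firstvar}
 \int\operatorname{div}_\ell Y\,dV=\int d\eta(Y,\ell)\,dV=O\Bigl(\int|Y^\perp|\,dV\Bigr),
\end{equation}
where $\perp$ denotes projection onto $\ell^\perp$. Thus $V$ is a varifold with bounded mean curvature. By the monotonicity formula \cite[\S5.1]{Allard}, the ratios $\Theta_\mu(x,R)$ are uniformly bounded and have a limit $\Theta_\mu(x)$ as $R\to0$. The integrals $\int_{\varrho\le r_0}|\nabla^\perp\varrho|^2\varrho^{-2}\,dV$ are also bounded, uniformly in the center.

For continuous $\psi\ge0$ on $\mathbb P(TX)$ and any radii $R_\nu\to0$,
\begin{equation}\label{eq:usc}
 \limsup\ E^{-2}\int_C\psi(\ell_p)\,\Theta(u(p),R_\nu)\,dA\le\int\psi\,\Theta_\mu\,dV .
\end{equation}
To see this, use \eqref{eq:almostmono} to replace $R_\nu$ by a fixed small $R$. Pass to the limit of the product measures on the closed set $\{\varrho\le R\}$. Then let $R\to0$ and $\delta\to0$.

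We need the following description of the density almost everywhere. For integrable $J_0$ it follows from Siu's theorem~\cite{Siu}.

\begin{lemma}\label{lem:level}
For $t>0$, the set $\{\Theta_\mu>t\}$ agrees up to a $\mu$-null set with a finite, possibly empty, union of closed $J_0$-curves of total area less than $1/t$. Over this set $V$ is carried by their tangent lines. In particular, $\Theta_\mu\le\hbar^{-1}$ $\mu$-almost everywhere.
\end{lemma}
\begin{proof}
For $h>0$, the proof of Proposition~\ref{prop:order} uses only pointwise inequalities, Stokes' theorem for smooth forms, and the first bound of \eqref{eq:kernels}. It therefore applies to $T\times T$ with $J=J_0$, and gives $\iint_{\varrho\le h}|v\wedge w|^2\,dV\,dV\lesssim h^4$.

Let $k_h$ be the multiple of $\zeta(\varrho/h)$ that has integral one on a Euclidean plane through the center. The functions $f_h(x)=\int k_h(x,y)\,d\mu(y)$ converge pointwise and boundedly to $\Theta_\mu$. Extend a unit vector $v\in T_xX$ to a field $Y$ by radial Levi--Civita transport. Then $d_xk_h(v)=-d_yk_h(Y)$ and $|\nabla^gY|\lesssim\varrho$. Applying \eqref{eq:firstvar} to $k_hY$ gives
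\[
 |df_h(v)|\lesssim h+\int_{\varrho\le h}\bigl(h^{-3}|\nabla^\perp\varrho|+h^{-2}\bigr)|Y^\perp|\,dV .
\]
Here $|Y^\perp|\lesssim|v\wedge w|+h$. The monotonicity bound and dominated convergence give $\iint_{\varrho\le h}|\nabla^\perp\varrho|^2\,dV\,dV=o(h^2)$. By the Cauchy--Schwarz inequality, the restriction of $df_h$ to $\ell$ tends to zero in $L^1(V)$. Thus $F(\Theta_\mu)T$ is closed for every $C^1$ function $F$. By bounded convergence, $1_{\{\Theta_\mu>t\}}\Theta_\mu^{-1}T$ is closed as well.

A varifold with bounded first variation is rectifiable over its set of positive density \cite[\S5.5]{Allard}. The last current is therefore an integral cycle of multiplicity one, with complex tangent planes and mass less than $1/t$. An integral two-cycle semicalibrated by $\eta$ is a finite sum of closed $J_0$-holomorphic curves, by \cite{DSS}; see also the proof of \cite[Proposition~1.9]{DW}. Finally, $\mathcal H^2$-null sets are $\mu$-null because the density ratios are bounded.
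\end{proof}

\section{The sharp estimate near the diagonal}\label{sec:sharp}
Keep the sequence of Section~\ref{sec:limits}, and assume that $\tau\to\infty$ or that $(X,J_0,g)$ is K\"ahler. Then \eqref{eq:e3} becomes $|e_l|\le(\tau/4+o(L))|s|$. Fix $\lambda>1$ and a smooth Hermitian endomorphism field $G$ with $1\le G\le\lambda$. For a complex line $\ell$, let $G_\ell$ act on $\ell$ by the operator norm $|G|$ and on $\ell^\perp$ by one. Define continuous functions on $\mathbb P(TX)$ by
\[
 \fd(\ell)=|G-G_\ell|,\qquad \fk(\ell)=\max_{\xi\in\ell,\ |\xi|=1}|\nabla_\xi G| .
\]
On $C$ they are evaluated at $\ell_p$. Put $r_1=r_0\epsilon^{1/4}/L$ and $\vartheta(p)=\Theta(u(p),r_1)$. The notation $o(\cdot)$ refers to the limit along the sequence with $G$ fixed.

\begin{proposition}\label{prop:sharp}
For $\sigma=Gs$ one has $\iint_{\varrho\le r}|b_2|^2\lesssim_GE^2$ and
\begin{align*}
 -\int_{\varrho\le r}(b^*\omega_0)^2\le{}&\frac{\pi\tau^2}4\Bigl(\int_C(1+|G|^{-2})\vartheta\,dA-E\Bigr)\\
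 &+O_\lambda\Bigl(\int_C(L^2\fd+L\fk+\fk^2)\vartheta\,dA\Bigr)+o(L^2E^2).
\end{align*}
\end{proposition}

The proof uses two angular forms. Split a Hermitian space into a complex line and its orthogonal complement. Write $z=z'+z''$ accordingly, put $t=|z''|^2/|z|^2$, and set
\[
 \alpha_l=(1-t^l)\,\theta(z')+t^l\,\theta(z''),\qquad l=1,2 .
\]
Both forms extend smoothly to $z\ne0$, and $\alpha_2-\alpha_1$ descends to projective space. Also $\alpha_1=\theta(z)$ and $d\theta(z')=0$. Differentiation gives
\begin{equation}\label{eq:alpha}
 d\alpha_1=\FS,\qquad d\alpha_2=2t\,\FS-\Xi,\qquad \Xi(\xi,i\xi)=\frac{|z''\wedge\xi''|^2}{|z|^4}.
\end{equation}
Here $\Xi=t^2d\theta(z'')$ is a smooth $(1,1)$-form with $0\le\Xi\le\FS$.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Write $b=a+c$, where
\[
 a_1=-\frac{PGv}{|\sigma|},\quad a_2=\frac{PGw}{|\sigma|},\quad c_1=\frac{P(Ge_1+(\nabla G)s)}{|\sigma|},\quad c_2=\frac{PGe_2}{|\sigma|}.
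\]
Then $|a|\lesssim_\lambda\varrho^{-1}$ and $|c|\lesssim_GL$. Put $\varphi=|v\wedge w|$. Since $Lr_1\to0$, dyadic summation of \eqref{eq:order} and the bounds \eqref{eq:kernels} give
\begin{equation}\label{eq:small}
 \iint_{\varrho\le r_1}\Bigl(\frac{\varphi^2}{\varrho^2}+\frac\varphi{r_1^2}+\frac L\varrho\Bigr)=o(E^2).
\end{equation}

Fix an injective point $p$ and define $t$ and $\alpha_l$ using the line $\C Gv\subset T_xX$. Stokes' theorem in the variable $q$ gives
\begin{equation}\label{eq:slice}
 \int_{\varrho\le r_1}\Bigl(1-\frac{\varrho^2}{r_1^2}\Bigr)\sigma^*d\alpha_l=\frac1{r_1^2}\int_{\varrho\le r_1}d\varrho^2\wedge\sigma^*\alpha_l-\pi .
\end{equation}
On this slice $ds(\xi)=\xi w+o(1)$ and $d\varrho^2(\xi)=2\re\langle s,\xi w\rangle+o(\varrho)$ for $|\xi|=1$. Up to $o(1)$, the density of $d\varrho^2\wedge\sigma^*\alpha_l$ is therefore a smooth function of $(G,v,w,s/|s|)$. If $G=G_{\ell_p}$ and $w$ is a unit vector in $\ell_p$, this function equals $1-t^l$. In general the density is at most $1+O_\lambda(\fd+\varphi)+o(1)$. On the other side of \eqref{eq:slice}, formula \eqref{eq:alpha} and the bound $|(Gw)''|\lesssim_\lambda\varphi$ give
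\[
 \sigma^*d\alpha_1=|a_2|^2+O_G(L/\varrho),\qquad
 \sigma^*d\alpha_2=2t|a_2|^2+O_G(L/\varrho+\varphi^2/\varrho^2).
\]
The weight in \eqref{eq:slice} is at least $1-\sqrt\epsilon$ where $\varrho\le r$. By \eqref{eq:small},
\begin{equation}\label{eq:half}
 \max\Bigl\{\int_{\varrho\le r}|a_2|^2\,dA_q,\ \int_{\varrho\le r}2t|a_2|^2\,dA_q\Bigr\}\le\pi(\vartheta-1)+O_\lambda(\fd\vartheta)+f(p),
\end{equation}
with $f\ge0$ and $\int f\,dA=o(E^2)$. This proves the first assertion.

The projection defining $c'$ in Lemma~\ref{lem:linear}, composed with $P$, annihilates $Gv$ or $Gw$. Its composition with $G$ therefore has norm at most $1+O_\lambda(\fd+\varphi)$. Comparison with $G_{\ell_p}$ also gives
\[
 |s|^2/|\sigma|^2=m+O_\lambda(\fd),\qquad m=|G|^{-2}+(1-|G|^{-2})t .
\]
By \eqref{eq:e3}, where $\varrho\le r$ we have
\[
 |c_l'|^2\le\frac{\tau^2}{16}m+O_\lambda\bigl(L^2(\fd+\varphi)+L\fk+\fk^2\bigr)+o(L^2).
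\]
Furthermore $|a_1|\le(1+o(1))|a_2|+O_\lambda(\varphi/\varrho)$. Insert these bounds in \eqref{eq:fine}. The remainder there is $O_G(L^3/\varrho)$. This remainder and all terms containing $\varphi$ have integral $o(L^2E^2)$, by \eqref{eq:small} and the Cauchy--Schwarz inequality. We obtain
\[
 -\int_{\varrho\le r}(b^*\omega_0)^2\le\iint_{\varrho\le r}\Bigl(\frac{\tau^2}2m+O_\lambda(L^2\fd+L\fk+\fk^2)\Bigr)|a_2|^2+o(L^2E^2).
\]
By \eqref{eq:half}, the slice integral of $m|a_2|^2$ is at most $\frac\pi2(1+|G|^{-2})(\vartheta-1)+O_\lambda(\fd\vartheta)+f$. The proposition follows.
\end{proof}

\section{The genus and the total curvature}\label{sec:proofs}
\subsection{The genus in a general target}
Suppose that \eqref{eq:genus} fails for some $\delta$, with $\epsilon=1/\nu$ and $K=\nu$ for every $\nu$. By Lemma~\ref{lem:ordinary} we can take the counterexamples to be ordinary. Proposition~\ref{prop:order} and $E\gtrsim1$ force $\tau\to\infty$. Increase $\epsilon$ if necessary so that $\epsilon\ge1/L$, and pass to a limit $V$.

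Use \eqref{eq:stokes} with $R=r_0$. Where $r\le\varrho\le r_0$, estimate \eqref{eq:e2} gives $|b|\lesssim_G\varrho^{-1}$ and $|b^-|\lesssim_G1+\epsilon/\varrho$. By \eqref{eq:square} and \eqref{eq:crude}, the integrand in this region is at least $-O_G(\varrho^{-2}+\epsilon^2\varrho^{-4})$, including the cutoff terms. By \eqref{eq:kernels} its negative part has integral
\[
 O_G\bigl((\log L+\epsilon L^2)E^2\bigr)=o(L^2E^2).
\]
Where $\varrho\le r$, Proposition~\ref{prop:sharp} controls both terms of \eqref{eq:square}. Since $\fk$ is bounded, \eqref{eq:usc} yields
\[
 \hbar^{-1}+\delta\le\limsup\frac{8\pi(g(C)+N(u))+\tau^2E}{\tau^2E^2}\le\int\bigl(1+|G|^{-2}+O_\lambda(\fd)\bigr)\Theta_\mu\,dV .
\]
By Lemma~\ref{lem:level}, over $\{\Theta_\mu>0\}$ the measure $V$ is carried by a measurable line field. Let smooth fields $1\le G\le\lambda$ converge $\mu$-almost everywhere on this set to the map that stretches that line by $\lambda$ and fixes its complement. The right side tends to $(1+\lambda^{-2})\int\Theta_\mu\,d\mu\le(1+\lambda^{-2})\hbar^{-1}$. This is a contradiction for large $\lambda$, and \eqref{eq:genus} is proved.

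\subsection{The second fundamental form}
Now let $u$ be any simple $J$-curve. Take the covariant exterior derivative of $du\circ j=J\circ du$ and project onto the normal space. For a unit tangent vector $\xi$ this gives
\[
 |\II(\xi,\xi)+\II(J\xi,J\xi)|\le\tau|J\xi| .
\]
The pair $\xi,J\xi$ is orthonormal up to $O(\epsilon)$. Hence $|\operatorname{tr}\II|^2\le(1+O(\epsilon))\tau^2+O(\epsilon)|\II|^2$, with absolute constants. By the Gauss equation, the induced curvature $K_C$ satisfies
\[
 (1-O(\epsilon))|\II|^2\le-2K_C+(1+O(\epsilon))\tau^2+O(1).
\]
At a critical point, $u(z)=az^{b_p+1}+O(|z|^{b_p+2})$ with $a\neq0$ in suitable coordinates. After rescaling, the images of small circles converge smoothly to a plane ellipse covered $b_p+1$ times. Their total geodesic curvature tends to $2\pi(b_p+1)$. Since $K_C$ is bounded above, the Gauss--Bonnet theorem gives $\int_{C_\reg}K_C\,dA=2\pi(\chi(C)+B(u))$, as in \cite[Proposition~4.1]{Z1}. Thus
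\begin{equation}\label{eq:gauss}
 (1-O(\epsilon))\int_{C_\reg}|\II|^2\,dA+4\pi B(u)\le8\pi g(C)+(1+O(\epsilon))\tau^2E+O(E).
\end{equation}
Combining this with \eqref{eq:genus} for $\delta/2$ proves \eqref{eq:curv}, and completes Theorem~\ref{thm:main}.

The family in Corollary~\ref{cor:family} has compact closure in $C^0$. It is therefore covered by finitely many $\epsilon_n/2$-neighborhoods of smooth almost Hermitian structures. Apply Lemma~\ref{lem:ordinary}, Proposition~\ref{prop:order} and \eqref{eq:gauss} in each. Changing between these finitely many metrics alters $dA$, $1+\tau$ and $1+|\II|$ by bounded factors. This proves the corollary.

\subsection{Secant lines in projective space}
To prove Theorem~\ref{thm:proj}, it suffices to show that every sequence of ordinary curves with $\epsilon\to0$ has a subsequence satisfying
\begin{equation}\label{eq:projgoal}
 g(C)+N(u)\le\binom{d-1}2+\frac{\tau^2}4\binom d2+o(L^2d^2).
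\end{equation}
Here $\hbar=\pi$ and $E=(1+o(1))\pi d$. If $\tau$ is unbounded, \eqref{eq:projgoal} follows from \eqref{eq:genus}. We therefore assume that $\tau$ is bounded, so that $r$ is comparable to $\sqrt\epsilon$, and pass to a limit $V$.

Where $\varrho\ge r$, the line $\C s$ is tangent at $x$ to the projective line through $x$ and $y$. This description extends it holomorphically to all pairs with $\varrho>r$. The forms $\beta=d\theta(Gs)$, $b^*\omega_0$ and $\mathcal R$ depend only on $\C Gs$, so they are defined for all $x\ne y$. The closed form $\beta-d(\zeta(\varrho/r_0)\theta(Gs))$ vanishes near the diagonal of $\CP^n\times\CP^n$. It has integral $\pi$ on a line in the second factor, and hence integral $-\pi$ on a line in the first. By \eqref{eq:stokes} and Stokes' theorem,
\begin{equation}\label{eq:degrees}
 \int_{C\times C}\beta^2=\pi^2\bigl(2-2g(C)-2N(u)-2d^2\bigr),\qquad\int_{\{p\}\times C}\beta=\pi(d-1)
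\end{equation}
for almost every $p$. Holomorphicity of the secant line gives, where $\varrho\ge r$,
\[
 |b|\lesssim_G\varrho^{-1},\qquad|b_2^-|\lesssim_G\epsilon/\varrho,\qquad|b_1^-|\le O_\lambda(\fk)+O_G(\epsilon/\varrho).
\]
Where $\varrho\le r$ we have $|b_2^-|\lesssim_G1$. Thus $\iint|b_2^-|^2=o(E^2)$ by \eqref{eq:kernels}. The density of $\beta$ on $\{p\}\times C$ is $|b_2^+|^2-|b_2^-|^2$. Hence \eqref{eq:crude}, \eqref{eq:kernels} and \eqref{eq:degrees} give
\begin{equation}\label{eq:far}
 -\int_{\varrho\ge r}(b^*\omega_0)^2\le O_\lambda\Bigl(E^2\int\fk^2\,dV\Bigr)+o(E^2).
\end{equation}

Now define $t$ using the line $\ell_p$. The metric has holomorphic sectional curvature four, so $\mathcal R=(t-2+O(\epsilon))\,dA_p$. By \eqref{eq:alpha}, $2t\,\FS=\FS+d(\alpha_2-\alpha_1)+\Xi$. Pull this back by $q\mapsto\C\sigma(p,q)$. The exact term integrates to zero, and the pullback of $\Xi$ is at least $-|b_2^-|^2$. Therefore
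\[
 2\int\mathcal R\wedge b^*\omega_0\ge-3\pi^2d(d-1)-o(E^2).
\]
With \eqref{eq:square} and \eqref{eq:degrees}, this gives
\[
 g(C)+N(u)\le\binom{d-1}2-\frac1{2\pi^2}\int(b^*\omega_0)^2+o(E^2).
\]
Apply Proposition~\ref{prop:sharp}, \eqref{eq:far} and \eqref{eq:usc}. Then \eqref{eq:projgoal} follows on letting $\lambda\to\infty$, provided that for each $\lambda$ there is a sequence of fields $G$ with
\begin{equation}\label{eq:choice}
 \int(\fd+\fk^2)\,dV\to0,\qquad\limsup\int(1+|G|^{-2})\Theta_\mu\,d\mu\le\frac{1+\lambda^{-2}}\pi .
\end{equation}

By Lemma~\ref{lem:level}, the set $\{\Theta_\mu>1/(2\pi)\}$ is, up to a null set, either empty or a single line $\Sigma$. In the first case take $G=1$. In the second, write $\Sigma=\{Z''=0\}$ in homogeneous coordinates $(Z',Z'')\in\C^2\oplus\C^{n-1}$. The function $\psi_h=\zeta(|Z''|/(h|Z'|))$ is the pullback of $\psi_1$ by a projective automorphism. On complex lines, the square of its derivative is thus bounded by a fixed multiple of a K\"ahler form cohomologous to $\FS$. Since $T$ is closed, this derivative is bounded in $L^2(V)$ independently of $h$.

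Let $\psi$ be the average of $\psi_h$ over $h=4^{-k-1},\dots,4^{-2k}$. The derivatives of these functions have disjoint supports. As $k\to\infty$, the function $\psi$ tends to $1_\Sigma$ and its derivative along $\ell$ tends to zero in $L^2(V)$. Extend the orthogonal projection onto $T\Sigma$ to a smooth field $\Pi$ of Hermitian projections near $\Sigma$, and put $G=1+(\lambda-1)\psi\Pi$. Over $\Sigma$ the measure $V$ is carried by $T\Sigma$, and $\Pi$ is parallel along $\Sigma$. This proves the first limit in \eqref{eq:choice}. The second holds because, almost everywhere, $\Theta_\mu\le1/\pi$ on $\Sigma$ and $2\Theta_\mu\le1/\pi$ off $\Sigma$. Theorem~\ref{thm:proj} is proved.

\section{Extremal curves and the role of equicontinuity}\label{sec:examples}
\subsection{Thin complex surfaces}\label{sub:thin}
Let $n\ge3$. Take $\Sigma$ to be either a line in $X=\CP^n$ or the first factor of a power $X=\Sigma^n$ of a flat elliptic curve. In both cases $\Sigma$ has area $\hbar$. A neighborhood of $\Sigma$ is biholomorphic to a neighborhood of the zero section of $H\otimes\C^{n-1}$, where $H$ is $\mathcal O(1)$ or trivial, respectively.

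\begin{proposition}\label{prop:thin}
Let $\phi:\Sigma\to\CP^{n-2}$ be holomorphic of degree $k\ge1$. There are structures $J_\nu\to J_0$ in $C^0$, compatible with the K\"ahler form, such that $\tau(J_\nu)\to2\max|d\phi|$. For every $d\ge1$, each $J_\nu$ has an embedded curve in the class $d[\Sigma]$ of genus
\[
 (k+\deg H)\binom d2+d\bigl(g(\Sigma)-1\bigr)+1 .
\]
\end{proposition}
\begin{proof}
The conjugate map defines a smooth line subbundle $S=H\otimes\bar\phi^*\mathcal O(-1)$ of $H\otimes\C^{n-1}$, of degree $k+\deg H$. Let $\Pi$ be the orthogonal projection onto $S$, and give $S$ the holomorphic structure $\Pi\bar\partial$. At a point $w$ of the total space, $Q_1=-(\bar\partial\Pi)\Pi w$ is an antilinear endomorphism of $TX$ with vertical values. Put $Q=Q_1+Q_1^*$, using the real adjoint. Since $Q$ is symmetric and antilinear, $J=(1+Q)^{-1}J_0(1+Q)$ is compatible near $\Sigma$.

Center standard affine coordinates $(z,w)$ at a point of $\Sigma$, and rotate $w$ so that $\bar\phi(z)=[1:a\bar z:0:\dots:0]+O(|z|^2)$. Then $|a|=|d\phi|$. Over $z=0$,
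\[
 Q=-aw_1\bigl(d\bar z\otimes\partial_{w_2}+d\bar w_2\otimes\partial_z\bigr)+O(|w|^2).
\]
The error vanishes on $S$, because there the coordinate vectors are orthogonal and $|\partial_z|=|\partial_{w_2}|$. At these points $dz,dw_1$ span the $(1,0)$-forms of $S$, and $dw_2=aw_1d\bar z$ on $TS$. The restriction of $1+Q$ to $TS$ is $((1-|aw_1|^2)dz,dw_1,0,\dots,0)$, which is complex linear. Thus the inclusion of $S$ is $J$-holomorphic near $\Sigma$. Along $\Sigma$,
\[
 d^\nabla J=-2iaJ',\qquad J'=dw_1\wedge\bigl(d\bar z\otimes\partial_{w_2}+d\bar w_2\otimes\partial_z\bigr),
\]
and the vector-valued two-form $J'$ has norm one by the Cauchy--Schwarz inequality.

Replace $Q$ by $\psi_\nu Q$, where $0\le\psi_\nu\le1$ are logarithmic cutoffs equal to one near $\Sigma$, with shrinking supports and $\sup|w||d\psi_\nu|\to0$. The resulting $J_\nu$ have the stated limits. Choose $f\in H^0(\Sigma,S^d)$ with simple zeros. If $f$ is small, the smooth connected curve $\{y^d=f\}\subset S$ lies where $\psi_\nu=1$. The Riemann--Hurwitz formula gives its genus.
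\end{proof}

These curves have area $(1+o(1))d\hbar$. For a line and $k\le n-2$, the Veronese map has $|d\phi|^2=k$ everywhere. This gives the extremal curves for \eqref{eq:proj}. Barrett and Eremenko~\cite[Theorem~1]{BE} construct rational functions of every degree $k\ge2$ with $\max|d\phi|^2=O(k)$. These give $g(C)\gtrsim\tau^2E^2$ for all $d\ge2$ and $n\ge3$.

For an elliptic curve, Tian's theorem~\cite{Tian} says that the embeddings by orthonormal bases of sections of high powers of a positive line bundle are asymptotically homothetic. They give $\max|d\phi|^2=(1+o(1))\pi k/\hbar$ as $n\to\infty$. Precomposition with multiplication by an integer preserves $\max|d\phi|^2/k$ and makes $\tau$ arbitrarily large. For large $n$ and $d$, the ratio $8\pi\hbar\,g(C)/(\tau^2E^2)$ is then arbitrarily close to one. This proves the sharpness claimed for \eqref{eq:genus}.

If we use $Q_1$ in place of $Q$, the same curves remain holomorphic. Every constant multiple of $Q_1$ defines a holomorphic vector bundle over $\Sigma$, hence an integrable structure. Since $|w||d\psi_\nu|\to0$, the Nijenhuis tensors of the new $J_\nu$ tend uniformly to zero. These structures are bounded in $C^1$ for fixed $k$, so they converge to $J_0$ in $C^{0,\alpha}$ for every $\alpha<1$. As $k$ is arbitrary, these two norms do not bound the genus even for $d=2$.

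\subsection{Bounded families of compatible structures}
The last construction doubles the number of sheets at each of a sequence of scales. It is modeled on the Smale--Williams solenoid.

\begin{proposition}\label{prop:solenoid}
Let $n\ge3$ and $0<\kappa<4$. There are a $C^0$-bounded sequence of $\FS$-compatible structures $J_k$ on $\CP^n$ and simple $J_k$-holomorphic spheres $u_k$ of degree one such that $N(u_k)/\|J_k\|_{C^1}^\kappa\to\infty$.
\end{proposition}
\begin{proof}
Choose $\Lambda>\sqrt2$ with $\Lambda^\kappa<4$. Work in a Darboux ball, rescaled to radius three, with unitary coordinate vectors $\mathbf e_0,\mathbf e_1,\mathbf e_2,\dots$, in which a projective line is the axis $\C\mathbf e_0$. Fix a compatible structure that is standard on this ball and makes the line holomorphic.

Choose a smooth $a\ge0$ supported in $(-1,1)$, equal to one near zero and positive on $[0,1/2]$, such that
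\[
 \sum_{l\in\mathbb Z}a(t-l)^2=1,\qquad\frac d{dt}\Bigl(\Lambda^{-2t}\sum_{l\in\mathbb Z}2^la(t-l)^2\Bigr)<0 .
\]
This is possible because the last sum need only double on each unit interval, and $\Lambda^2>2$. Choose a smooth $c\ge0$ that vanishes for $t\le0$ and equals $4^{-t}$ for $t\ge1/2$. For a small fixed $h>0$ put
\[
 u_k(t,\phi)=\Lambda^{-t}\sum_{l=0}^k\bigl(a(t-l)\,\mathbf e_{l\bmod2}+h\,c(t-l)\,\mathbf e_2\bigr)e^{i2^l\phi},\qquad0\le t\le k .
\]
Continue by the projective line at $t=0$. At $t=k$ attach the polynomial disk
\[
 z\mapsto\Lambda^{-k}\Bigl(z^{2^k}\mathbf e_{k\bmod2}+h\sum_{l<k}4^{l-k}z^{2^l}\mathbf e_2\Bigr),\qquad|z|\le1 .
\]
Writing $|z|^{2^k}=\Lambda^{k-t}$, smooth the corner by interpolating the radial coefficients on a short interval of fixed length before $t=k$. The resulting sphere has degree one. For $t\in[m,m+1]$, the vectors $-\Lambda^t\partial_tu_k$ and $2^{-m}\Lambda^t\partial_\phi u_k$ are uniformly bounded. Their symplectic product has a uniform positive lower bound when $h$ is small, by the choice of $a$.

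We claim that on $0\le t\le k$ the map is an embedding, and its tangent plane is an $O(\Lambda^k)$-Lipschitz function of the image point. The first two coordinates determine $t$ and, for $t\in[m,m+1]$, also $e^{i2^{m+1}\phi}$, with Lipschitz constants $O(\Lambda^m)$. Along a sheet, the tangent plane has bounded derivatives in these two parameters. It therefore suffices to compare two points at which they agree. Let $l\le m$ be the largest index for which the two values of $e^{i2^l\phi}$ differ. These values are opposite, and the tangent planes differ by $O(4^{l-m})$. If $t-l\ge1/2$, the $l$th term dominates the difference of the $\mathbf e_2$ coordinates. Otherwise $l=m$ and $a(t-l)$ is bounded below. In either case the distance between the points is at least a fixed multiple of $\Lambda^{-m}4^{l-m}$. This proves the claim.

Polar decomposition on a symplectic plane and on its symplectic complement assigns to the plane, smoothly, a compatible structure preserving it. For a complex line this structure is the standard one. We obtain a bounded $O(\Lambda^k)$-Lipschitz field of compatible structures along the sphere, standard on the polynomial disk. Compatible structures are parametrized by the convex set of symmetric antilinear $Q$ with $|Q|<1$. The field thus extends with comparable bounds, agreeing with the fixed structure outside the ball of radius two. Mollify it at a very small scale $\sigma$, and restore its values along the embedded part in a tube of width $\sqrt\sigma$. This gives a smooth $J_k$ making the sphere holomorphic, with $\|J_k\|_{C^0}=O(1)$ and $\|J_k\|_{C^1}=O(\Lambda^k)$. We can keep $J_k$ standard near the multiple points, which lie in the interior of the polynomial disk.

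For each of the $2^{k-1}$ primitive $2^k$th roots of unity $\varsigma$, the points $z\neq0$ and $\varsigma z$ have the same image when
\[
 \sum_{l<k}4^l(1-\varsigma^{2^l})z^{2^l-1}=0 .
\]
By Rouch\'e's theorem this polynomial has $2^{k-1}-1$ zeros in $0<|z|<1$, counted with multiplicity. It has only $k$ terms, so each zero has multiplicity less than $k$. Hence $N(u_k)\gtrsim4^k/k$, and the proposition follows from $\Lambda^\kappa<4$.
\end{proof}

\end{document}
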